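# Gabor bases and the curvature of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the characteristic function of a convex body in $\mathbb R^d$, $d\ge2$, generates an orthogonal Gabor basis, then the Gaussian curvature of the boundary vanishes almost everywhere. No smoothness or symmetry is assumed, and the set of time-frequency shifts is arbitrary. The same conclusion holds if the characteristic function is tensored with any square integrable function.

## Introduction and statement of results

**Gabor bases.** Write $e(r)=e^{2\pi i r}$. For $\lambda=(t,\nu)\in\mathbb R^d\times\mathbb R^d$ let
$$\pi(\lambda)f(x)=e(\nu\cdot x)f(x-t).$$
A function $G\in L^2(\mathbb R^d)$ *generates a Gabor basis* if $\{\pi(\lambda)G\}_{\lambda\in\Lambda}$ is an orthogonal basis for some set $\Lambda$. Such a set is called a *Gabor spectrum* for $G$. If a set $K$ tiles by translations and $L^2(K)$ has an orthogonal basis of exponentials, then $\chi_K$ generates a Gabor basis. The converse is known as the Fuglede–Gabor problem ([LaMa], [ChLa]). We consider the following case of it.

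**Problem.** Can the characteristic function of a convex body with a point of positive Gaussian curvature generate a Gabor basis?

Chung and Lai [ChLa] list this case as only partly resolved. See also Remarks 1.3 and 1.4 of [IoMa].

We answer it in the negative, assuming nothing about the rest of the boundary. Let $\sigma$ denote surface measure on $\partial K$. The Gaussian curvature $\kappa$ of any convex body is defined $\sigma$-almost everywhere, by Theorem 2 below.

**Theorem 1.** *Let $K\subset\mathbb R^d$, $d\ge2$, be a convex body with $\sigma\{\kappa>0\}>0$. Then $\chi_K$ does not generate a Gabor basis. Neither does $\chi_K(x)h(y)$, for any $\ell\geq 1$ and any $h\in L^2(\mathbb R^\ell)$.*

**Corollary.** *Let $K\subset\mathbb R^d$, $d\ge 2$, be a convex body. Suppose that $\partial K$ is $C^2$ near one point of positive curvature, or that $\partial K$ is $C^{1,1}$. Then $\chi_K$ does not generate a Gabor basis, and neither does $\chi_{K\times A}$ for any set $A$ of finite measure.*

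In the second case the Gauss map is Lipschitz and onto, so $\int\kappa\,d\sigma>0$.

The closest earlier result is that of Iosevich and Mayeli [IoMa]. They treat symmetric bodies with smooth boundary and everywhere positive curvature, in dimensions $d\not\equiv1\pmod 4$. Non-symmetric polytopes are excluded in [ChLa]. For bases of exponentials the convex case is settled: Lev and Matolcsi [LeMa] proved that a convex body with such a basis tiles.

In place of smoothness we use a classical theorem. See [Sch, Sections 1.5 and 2.6].

**Theorem 2** (Alexandrov). *At almost every point, a convex function has a second order Taylor expansion and its possibly multivalued gradient is differentiable.*

**Remark.** Thus $\sigma$-almost every $x\in\partial K$ has a unique outer unit normal $n(x)$, and over the tangent plane $\partial K$ is the graph of $-\frac12Qy\cdot y+o(|y|^2)$. We call these points *normal points* and put $\kappa(x)=\det Q$. After discarding a set of arbitrarily small measure, we are left with a compact set of normal points on which $n$ is Lipschitz, with Jacobian $\kappa$ almost everywhere [Fed, 3.1.8].

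The cube shows why the results on exponentials do not apply here. For $d\ge2$, the function $\chi_{[0,1]^d}$ has Gabor spectra in which distinct translates of the cube overlap [GLW]. We must therefore study the Fourier transform of $\chi_{K\cap(K+t)}$ at $\nu$, where $t$ may depend on $\nu$ in an arbitrary way.

The proof runs as follows. This Fourier transform has contributions from the points with normal parallel to $\nu$, and from the edge $\partial K\cap(\partial K+t)$. For a rough body, stationary phase gives no control of the edge. We show instead that, for a function supported near a typical curved point, the translates of $K$ containing its support nearly exhaust Parseval's identity. Together with a count of normals along the edge, this makes the edge negligible on average over the spectrum. The two remaining contributions must cancel. Comparing the resulting phase relations at two points of the spectrum confines the curved part of $\partial(K-K)$, locally, to a family of parallel hyperplanes, which is impossible.

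Setting the density of a spectrum against phase relations forced by orthogonality is the technique of [IKP], [IKT] and [IoMa]. Weak limits of translates go back to Beurling [Beu]. Autocorrelation measures and tilings by positive measures are used in [LeMa]. Stationary systems and the intersections $\partial K\cap(\partial K+t)$ appear in the work of Ortega-Cerdà [Ort] on Riesz bases of exponentials.

Theorem 1 does not settle the Fuglede–Gabor problem for all convex bodies. Apart from the products above, it says nothing about bodies whose curvature vanishes almost everywhere.

## Orthogonality

Suppose from now on that $G=g\otimes h$ generates a Gabor basis, where $g=\chi_K$. After rescaling, $|K|=1$ and $\|h\|=1$. Norms are $L^2$ norms, and $T=\operatorname{diam}K$.

Write the points of a spectrum $\Lambda$ as $p=(s,\eta,z)\in\mathbb R^d\times\mathbb R^d\times\mathbb R^{2\ell}$. Put $\bar p=(s,\eta)$, so that the basis functions are $\pi(\bar p)g\otimes\pi(z)h$. Let
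$$V(\lambda)=\langle g,\pi(\lambda)g\rangle,\qquad q(z)=|\langle h,\pi(z)h\rangle|^2 .$$
For the window $\chi_K$ alone, omit $z$ and take $q=1$. Orthogonality and completeness give
$$q(z'-z)V(\bar p'-\bar p)=0\quad(p\ne p'),\qquad \sum_{p'\in\Lambda}q(z'-z)\,|\langle f,\pi(\bar p')g\rangle|^2=\|f\|^2 .\tag{1}$$
The second identity holds for all $z$ and all $f\in L^2(\mathbb R^d)$.

The spectra of $G$ are uniformly separated, since $\langle G,\pi(\cdot)G\rangle$ is continuous and equals $1$ at the origin. They form a compact metrizable space under local convergence of sets. Indeed, orthogonality clearly passes to limits. So does Parseval's identity, because for a Schwartz function $F$ the suprema of $|\langle F,\pi(\cdot)G\rangle|$ over the unit lattice cubes are square summable [Gro, Theorem 12.2.1].

Translations in $\eta$ act on this space. Fix a minimal nonempty closed invariant subset $\mathcal M$, and an ergodic invariant probability measure on $\mathcal M$. Expectation is denoted by $\mathbb E$.

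Let $I=[0,1)^d$ and $\alpha(p)=ce^{-|s|-|z|}$, with $c$ chosen so that $\mathbb E\sum_{p\in\Lambda,\,\eta\in I}\alpha(p)=1$. Define a measure $\gamma$ on $\mathbb R^{2d}$ by
$$\int F\,d\gamma=\mathbb E\sum_{p,p'\in\Lambda,\ \eta\in I}\alpha(p)\,q(z'-z)\,F(\bar p'-\bar p).$$
Define $\gamma_0\le\gamma$ by the same formula with $\min(\alpha(p),\alpha(p'))$ in place of $\alpha(p)$. The variable of integration is always $\lambda=(t,\nu)$.

**Proposition 1.**

(a) *The $\gamma$-measures of unit cubes are uniformly bounded, $\gamma_0$ is invariant under $\lambda\mapsto-\lambda$, and $V=0$ $\gamma$-almost everywhere off the origin.*

(b) *$\int|\langle f,\pi(\lambda)g\rangle|^2d\gamma=\|f\|^2$ for all $f\in L^2(\mathbb R^d)$.*

(c) *There is a locally finite positive measure $\mu$ on $\mathbb R^d$, with $\chi_K*\mu=1$ almost everywhere, such that for every $\varphi\in C_c(\mathbb R^d)$,*
$$\lim_{R\to\infty}R^{-d}\int_{\nu\in\xi+RI}\varphi(t)\,d\gamma=\int\varphi\,d\mu\qquad\text{uniformly in }\xi .$$

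*Proof.* Part (b) and the vanishing of $V$ follow from (1). For the symmetry of $\gamma_0$, split the sum according to the cube $I+j$, $j\in\mathbb Z^d$, that contains $\eta'$, and translate by $-j$.

Let $M_z=\sum_{p'\in\Lambda}q(z'-z)\delta_{\bar p'}$. Taking $f=\pi(\lambda)g$ in (1) shows that $M_z$ is uniformly bounded on unit cubes. This proves (a). Parseval's identity for $\pi(\lambda)g\otimes(\pi(z)h-\pi(\tilde z)h)$ shows in the same way that $M_z-M_{\tilde z}$ has total variation at most $C\|\pi(z)h-\pi(\tilde z)h\|$ on each unit cube.

By invariance, $\mathbb EM_z=\mu_z\times d\eta$ for some measure $\mu_z$. Take expectations in (1) and apply Plancherel's theorem. This gives $\int|f|^2(\chi_K*\mu_z)=\|f\|^2$, so $\chi_K*\mu_z=1$ almost everywhere.

By the mean ergodic theorem,
$$R^{-d}\int_{\eta'\in\xi+RI}\varphi(s'-s)\,dM_z(s',\eta')\longrightarrow\int\varphi(s'-s)\,d\mu_z(s')$$
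in mean, uniformly in $\xi$. Both sides are uniformly bounded and equicontinuous in $(s,z)$. Hence the supremum of their difference over a compact set of $(s,z)$ also tends to zero in mean. Moving $\xi$ by an element of $I$ changes the left side by $O(1/R)$. So (c) holds with
$$\int\varphi\,d\mu=\mathbb E\sum_{p\in\Lambda,\ \eta\in I}\alpha(p)\int\varphi(s'-s)\,d\mu_z(s').\qquad\square$$

Part (c) implies that, for compact $U\subset\mathbb R^{2d}$,
$$\limsup_{L\to\infty}L^{-d}\gamma\{(t,\nu/L)\in U\}\le(\mu\times d\zeta)(U).\tag{2}$$
We shall also use the inequality
$$\int\sup_{|w|\le R}\big|\hat f(\xi+w)-e(-w\cdot x_0)\hat f(\xi)\big|^2d\xi\le C_R\int\big(|x-x_0|^2+|x-x_0|^{2d+2}\big)|f(x)|^2dx.\tag{3}$$
It is the Sobolev inequality for the gradient of $e(\xi\cdot x_0)\hat f(\xi)$.

Let $\Phi$ be the union of the facets of $K$, that is, of its faces of dimension $d-1$. There are at most countably many. Let
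$$X=\{x\in\partial K:\ \mu(x-\partial K)=0\}.$$

**Lemma 1.** *The set $X$ contains $\sigma$-almost every point of $\partial K\setminus\Phi$.*

*Proof.* Fix $t$. At $\sigma$-almost every point of $\partial K\cap(\partial K+t)$ the two surfaces have unique tangent planes, and these coincide. If the outer normals are opposite at one such point, the common tangent plane separates the bodies. Then $K\cap(K+t)$ is $\sigma$-null or lies in a facet.

By Fubini's theorem, almost every $x\in\partial K\setminus\Phi$ therefore has the following property. For $\mu$-almost every $t\in x-\partial K$, the body $K+t$ has the unique outer normal $n(x)$ at $x$.

Average $\chi_K*\mu=1$ over the two halves into which the tangent plane cuts $B(x,r)$, and let $r\to0$. The outer half gives $\mu(x-\operatorname{int}K)=1$. The inner half gives $\mu(x-K)=1$. $\square$

If $f$ is supported in $B(x,\delta)$ and $\operatorname{dist}(x-t,\partial K)>\delta$, then
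$$\langle f,\pi(\lambda)g\rangle=\chi_K(x-t)\hat f(\nu).\tag{4}$$
To measure the remaining translates, put
$$\varepsilon(x,\delta)=\sup_f\int_{\operatorname{dist}(x-t,\partial K)\le\delta}\big(|\langle f,\pi(\lambda)g\rangle|^2+|\hat f(\nu)|^2\big)\,d\gamma ,$$
where $f$ ranges over unit vectors supported in $B(x,\delta)$.

**Lemma 2.** *As $\delta\to0$, $\varepsilon(x,\delta)\to0$ uniformly on compact subsets of $X$.*

*Proof.* For such $f$ and for $\varphi\in C_c$, write
$$\int\varphi(t)|\hat f(\nu)|^2d\gamma=\int R^{-d}\int_{\nu\in\xi+RI}\varphi(t)|\hat f(\nu)|^2\,d\gamma\,d\xi .$$
By (3), replacing $|\hat f(\nu)|^2$ by $|\hat f(\xi)|^2$ on the right costs $O_{R,\varphi}(\delta)$. By Proposition 1(c), the left side therefore tends to $\int\varphi\,d\mu$ as $\delta\to0$, uniformly in $f$.

Let $x\in X$. Then $\chi_K*\mu$ is continuous at $x$, so
$$\mu(x-\operatorname{int}K)=1.\tag{5}$$
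Take $0\le\varphi\le1$ supported in $x-\operatorname{int}K$, with $\int\varphi\,d\mu$ close to $1$. By (4), for small $\delta$ the support of $\varphi$ carries nearly all of the integral in Proposition 1(b). So the first term in $\varepsilon(x,\delta)$ is small. For the second term, take $\varphi\ge0$ equal to $1$ near $x-\partial K$, with $\int\varphi\,d\mu$ small.

Uniformity follows from compactness and the inequality $\varepsilon(y,\delta)\le\varepsilon(x,\delta+|x-y|)$. $\square$

## Boundary layers

Let $m(D/L)$ be the Fourier multiplier with symbol $m(\xi/L)$. A *layer* is a family
$$a_L=\psi\cdot m(D/L)g,\qquad\psi\in C_c^\infty(\mathbb R^d),\quad m\in C_c^\infty(\mathbb R^d\setminus\{0\}),\quad L\ge1 .$$
Since $m(0)=0$, the function $m(D/L)g$ decays rapidly in $L\operatorname{dist}(x,\partial K)$. So do its derivatives, up to powers of $L$. We claim that
$$\lim_{L\to\infty}L\|\psi\cdot m(D/L)g\|^2=\int_{\partial K}|\psi(x)|^2\int_{\mathbb R}\frac{|m(\rho n(x))|^2}{(2\pi\rho)^2}\,d\rho\,d\sigma(x)\tag{6}$$
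for every bounded continuous $\psi$.

Let $\Theta$ be the Schwartz vector field with $\hat\Theta(\xi)=im(\xi)\xi/(2\pi|\xi|^2)$. By the divergence theorem,
$$m(D/L)g(y)=L^{d-1}\int\Theta(L(y-x))\cdot n(x)\,d\sigma(x).$$
So the quantity under the limit in (6) equals
$$\iint|\psi(x+v/L)|^2\,\big(\Theta(v)\cdot n(x)\big)\,\overline{m(D/L)g(x+v/L)}\,dv\,d\sigma(x).$$
At a normal point $x$, the sets $L(K-x)$ converge to a half-space. Hence $m(D/L)g(x+v/L)$ converges boundedly to
$$\int m(\rho n(x))\frac{i}{2\pi\rho}\,e(\rho v\cdot n(x))\,d\rho.$$
This proves (6). The same formula gives $\|m(D/L)g\|^2\le C_m/L$, and a dyadic sum gives
$$\int_{|\xi|>R}|\hat g|^2\le C/R.\tag{7}$$

For two families $a_L,b_L$ in $L^2$, put
$$J(a,b)=\limsup_{L\to\infty}L^{-\frac{d-1}2}\int_{|t|\le T,\ |\nu|\le2L}|\langle a_L,\pi(\lambda)b_L\rangle|\,d\gamma_0 .$$
This quantity is symmetric, and subadditive in each argument.

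Call $b$ *tame* if $b_L=\int\pi(w)g\,d\tau_L(w)$ for complex measures $\tau_L$ of uniformly bounded total variation. Layers are tame, because
$$\psi\cdot m(D/L)g=\iint\hat\psi(\omega)\check m(y)\,\pi(y/L,\omega)g\,dy\,d\omega .\tag{8}$$
Time-frequency shifts commute up to unimodular constants. So for tame $b$ and any family $a$, Proposition 1 and the Minkowski and Cauchy–Schwarz inequalities give
$$J(a,b)\le C_b\limsup_{L\to\infty}L^{1/2}\|a_L\| .\tag{9}$$

The next proposition is our estimate for the edge.

**Proposition 2.** *$J(a,b)=0$ for any two layers $a$ and $b$.*

Let $\mathcal N(x)$ be the closed cone of outer normal vectors at $x\in\partial K$. To a layer $a$ we attach the compact set
$$W(a)=\{(x,\xi):\ x\in\partial K\cap\operatorname{supp}\psi,\ \ \xi\in\operatorname{supp}m\cap\pm\mathcal N(x)\}.$$

**Lemma 3.** *Let $a,b$ be layers, and let $U$ be a neighborhood of $W(a)-W(b)$. The points with $(t,\nu/L)\notin U$ contribute nothing to $J(a,b)$.*

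*Proof.* Split both layers by partitions of unity, so that the cutoffs and symbols of the pieces have supports of small diameter. A piece with empty $W$ has norm $o(L^{-1/2})$ by (6), and contributes nothing by (9).

Suppose both pieces have nonempty $W$. If the diameters are small enough and $(t,\nu/L)\notin U$, there are two possibilities. Either the cutoffs have disjoint supports after the shift by $t$, or the symbols have supports a fixed distance apart after the shift by $\nu/L$. The inner product is zero in the first case and decays rapidly in $L$ in the second. $\square$

*Proof of Proposition 2.* Let $a_L=\psi\cdot m(D/L)g$. We first show that
$$J(a,b)\le C_{m,b}\Big(\int_\Phi|\psi|^2d\sigma\Big)^{1/2}.\tag{10}$$

By Lemma 1 there is a compact set $\Sigma\subset X$ of normal points on which $n$ is Lipschitz, and which omits arbitrarily little of $\partial K\setminus\Phi$. Given $\delta>0$, choose finitely many disjoint nonempty compact sets $\Sigma_j\subset\Sigma$ of diameter less than $\delta/2$, omitting arbitrarily little of $\Sigma$. Pick $x_j\in\Sigma_j$. Let the symbols of both layers be supported in $B(0,M)$, and define the compact sets
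$$U_j=\{(t,\ \rho n(x)\pm\xi):\ x\in\Sigma_j,\ x-t\in\partial K,\ \xi\in\mathcal N(x-t),\ |\rho|,|\xi|\le M\}.$$
We claim that
$$\sum_j(\mu\times d\zeta)(U_j)\le C_{\Sigma,M},\tag{11}$$
with a constant independent of $\delta$.

Fix $t$ and a sign. Let $\Gamma$ be the set of pairs $(x,\zeta)$ with $\zeta=\rho n(x)\pm\xi$ as above, where now $x$ ranges over $\Sigma\cap(\partial K+t)$. The vector
$$v=Mn(x)\pm\zeta=(M\pm\rho)n(x)+\xi$$
is an outer normal vector to the convex set $K\cap(K+t)$ at $x$. Hence $(x-x')\cdot(v-v')\ge0$ for any two points of $\Gamma$, and so
$$|x-x'|^2+|v-v'|^2\le|(x+v)-(x'+v')|^2 .$$
This is Minty's parametrization of a monotone set [Min]. Since $n$ is Lipschitz on $\Sigma$, the pair $(x,\zeta)$ is a Lipschitz function of $x+v$, which lies in a fixed ball. So the $d$-dimensional Hausdorff measure of $\Gamma$ is bounded independently of $t$.

For each sign, the sections of the $U_j$ at $t$ are projections of disjoint parts of $\Gamma$. Their Lebesgue measures therefore have a bounded sum. Integrating over $|t|\le T$ with respect to $\mu$ proves (11).

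Enlarge each $U_j$ to a compact neighborhood $U_j'$ on which $\operatorname{dist}(x_j-t,\partial K)\le\delta$, increasing the sum in (11) by at most $1$. Choose smooth functions $0\le\psi_j\le1$ with disjoint supports, equal to $1$ on $\Sigma_j$ and supported in $B(x_j,\delta/2)$. Put $a^j=\psi_ja$. If the supports are close enough to the $\Sigma_j$, then $W(a^j)-W(b)$ lies in the interior of $U_j'$, because the graph of $\mathcal N$ is closed.

Expand $b$ as in (8). The function $\pi(y/L,\omega)^{-1}a^j_L$ is supported in $B(x_j,\delta)$ when $|y|\le\delta L/2$. The other values of $y$ are negligible as $L\to\infty$. Thus
$$\limsup_{L\to\infty}L\int_{(t,\nu/L)\in U_j'}|\langle a^j_L,\pi(\lambda)b_L\rangle|^2d\gamma\le C_b\,\varepsilon(x_j,\delta)\lim_{L\to\infty}L\|a^j_L\|^2 .$$
The limits on the right have sum at most $\lim L\|a_L\|^2$. Now use Lemma 3, (2) and (11), with Cauchy–Schwarz first in $\lambda$ and then in $j$. We obtain
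$$\sum_jJ(a^j,b)\le C_{\Sigma,a,b}\,\sup_{x\in\Sigma}\varepsilon(x,\delta)^{1/2}.$$
By Lemma 2 this tends to zero with $\delta$. Estimate the remainder $(1-\sum\psi_j)a$ by (9) and (6). Letting $\delta\to0$, and then letting $\Sigma$ exhaust $\partial K\setminus\Phi$ in measure, gives (10).

It remains to treat the facets. Call a layer *flat* if it is a finite sum of layers such that $K$ agrees with a half-space near the support of each cutoff. For one summand we may replace $g$ by the characteristic function of that half-space. The error decays rapidly in $L$, with all its derivatives. In coordinates with $\xi_1$ normal to the facet, the Fourier transform of the summand is then bounded by
$$CL^{-1}(1+|\xi_1|/L)^{-2}(1+|\xi'|)^{-d}.$$
This majorant has bounded integral and varies by a bounded factor on unit cubes. So for flat $a$ and $b$,
$$\int_{|t|\le T}|\langle a_L,\pi(\lambda)b_L\rangle|\,d\gamma\le\int_{|t|\le T}\int|\hat a_L(\xi)||\hat b_L(\xi-\nu)|\,d\xi\,d\gamma=O(1).$$
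Since $d\ge2$, this gives $J(a,b)=0$.

Every layer is the sum of a flat layer and a layer, with the same symbol, for which $\int_\Phi|\psi|^2d\sigma$ is arbitrarily small. By (10), it follows that $J(a,b)=0$ whenever $b$ is flat. By symmetry, the same holds whenever $a$ is flat. One more use of (10) gives the general case. $\square$

## Proof of Theorem 1

A normal point with $\kappa>0$ lies in no facet. By the hypothesis and Lemma 1, there is a compact set $\Sigma_*\subset X$ of normal points, of positive measure, on which $n$ is Lipschitz and $C^{-1}\le\kappa\le C$. By the area formula, $\Omega=n(\Sigma_*)$ has positive measure on the unit sphere.

Let $H(v)=\max_{x\in K}x\cdot v$, and let $S$ be the image of $\sigma$ under $n$. When $H$ is differentiable at $\pm u$, the point $x_\pm=x_\pm(u)=\nabla H(\pm u)$ is the only point of $K$ with outer normal $\pm u$. Call $u\in\Omega$ *admissible* if:

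- $u$ is a density point of $\Omega$, and the conclusion of Theorem 2 holds for $H$ at $\pm u$;
- $S$ has finite density with respect to spherical measure at $\pm u$;
- either $x_-\in X$, or the density of $S$ at $-u$ is zero.

Almost every $u\in\Omega$ is admissible. Only the last condition needs comment. A point $\nabla H(v)$ is never in the relative interior of a facet. By Lemma 1, the directions $v$ with $\nabla H(v)\notin X$ thus form an $S$-null set, and the density of $S$ vanishes almost everywhere on such a set.

Fix an admissible $u$, so that $x_+\in\Sigma_*\subset X$. Choose $\psi_+\in C_c^\infty$ equal to $1$ near $x_+$ and to $0$ near $x_-$. Put $\psi_-=1-\psi_+$ and $A_\pm=\widehat{\psi_\pm g}$. Define
$$\Delta(t,\nu)=\chi_{\operatorname{int}K}(x_+-t)\,\big|A_+(\nu)+e(-t\cdot\nu)\chi_K(x_-+t)A_-(\nu)\big| .$$
Let
$$B=B(Lu,\theta L),\qquad N=\theta^dL^{\frac{d-1}2},$$
and write $2B$ and $3B$ for concentric dilates of $B$. The symbols $o(N)$ and $o(\theta^d/L)$ refer to taking first the upper limit as $L\to\infty$, and then the limit as $\theta\to0$.

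**Proposition 3.**

(a) $\displaystyle\int_{\nu\in2B}\Delta\,d\gamma_0=o(N)$.

(b) *For every $R$,* $\displaystyle\int_B\sup_{|w|\le R}|A_\pm(\xi+w)-e(-w\cdot x_\pm)A_\pm(\xi)|\,d\xi=o(N)$.

(c) *There is $c>0$ such that $\displaystyle\int_B|A_+|\ge cN$ for all small $\theta$ and all $L\ge L(\theta)$.*

*Proof.* Let $\beta$ be real and smooth, equal to $1$ on $B(0,3)$ and supported in $B(0,4)$. Put $m(\zeta)=\beta((\zeta-u)/\theta)$ and
$$f_\pm=m(D/L)(\psi_\pm g),\qquad f=f_++f_-=m(D/L)g .$$
Then $\hat f_\pm=A_\pm$ on $3B$. For fixed $\theta$, the functions $f_\pm$ decay rapidly in $L\operatorname{dist}(x,K)$, and $\|f_\pm-\psi_\pm f\|=O(1/L)$.

The inner integral in (6) is $O(\theta)$, and it vanishes unless $n(x)$ is within $C\theta$ of $\pm u$. Such points $x$ tend to $x_\pm$ as $\theta\to0$. Hence, given $\delta>0$, for all small $\theta$ we have
$$\lim_{L\to\infty}L\int_{|x-x_\pm|>\delta}|f_\pm|^2=0,\qquad\lim_{L\to\infty}L\|f_\pm\|^2\le C\theta\,S(B(\pm u,C\theta))\le C'\theta^d .\tag{12}$$
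Part (b) follows from (12), (3) and Cauchy–Schwarz.

For (a), we first claim that
$$\int_{|t|\le T}\big|\langle f_\pm,\pi(\lambda)g\rangle-\chi_K(x_\pm-t)\hat f_\pm(\nu)\big|^2d\gamma=o(\theta^d/L).\tag{13}$$
With any function $r$ in place of $f_\pm$, the left side is at most $C\int(1+|x|)^{2d+2}|r|^2$, by Proposition 1 and (3). This disposes of the part of $f_\pm$ outside $B(x_\pm,\delta)$. It also disposes of all of $f_-$ if $S$ has density zero at $-u$. In the remaining cases $x_\pm\in X$. By (4), the part inside the ball contributes at most $2\varepsilon(x_\pm,\delta)\|f_\pm\|^2$, and Lemma 2 gives (13).

The same estimate holds for $\bar f_\pm$. We may replace $\lambda$ by $-\lambda$ in integrals against $\gamma_0$, and
$$\langle g,\pi(\lambda)\bar f\rangle=e(-t\cdot\nu)\overline{\langle\bar f,\pi(-\lambda)g\rangle}.$$
So on the set $|t|\le T$, $\nu\in2B$, up to an error $o(N)$ in $L^1(\gamma_0)$,
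$$\langle f,\pi(\lambda)g\rangle+\langle g,\pi(\lambda)\bar f\rangle=\sum_\pm A_\pm(\nu)\big(\chi_K(x_\pm-t)+e(-t\cdot\nu)\chi_K(x_\pm+t)\big).\tag{14}$$

On that set $f$ and $\pi(\lambda)\bar f$ have disjoint Fourier supports when $\theta$ is small. The left side of (14) therefore equals
$$V(\lambda)-\langle g-f,\pi(\lambda)(g-\bar f)\rangle .$$
The first term vanishes $\gamma_0$-almost everywhere. In the second, the product of the two Fourier transforms vanishes when $|\xi|\le\theta L$ or $|\xi-\nu|\le\theta L$. So this term can be written as
$$\langle m_1(D/L)g,\ \pi(\lambda)m_2(D/L)g\rangle ,$$
where $m_1,m_2$ are smooth, independent of $L$ and $\lambda$, zero near the origin, and equal to $1$ near infinity.

Both families are tame. By (7) and (9), we may truncate first $m_1$ and then $m_2$ to compact support, with arbitrarily small change in $J$. We may also insert spatial cutoffs equal to $1$ near $K$. Proposition 2 now shows that this term is $o(N)$ in $L^1(\gamma_0)$. Hence so is the right side of (14).

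If $x_+-t\in\operatorname{int}K$, then $t\cdot u>0$, and neither $x_++t$ nor $x_--t$ lies in $K$. The modulus of the right side of (14) is then $\Delta$. This proves (a).

For (c), let $v=n(x)$ with $x\in\Sigma_*$ and $|v-u|<\theta/4$. If $\theta$ is small, then $\psi_+=1$ near $x$. The functions
$$(y',y_d)\mapsto(\psi_+g)(x+L^{-1/2}y'+L^{-1}y_dv),\qquad y'\in v^\perp,$$
converge boundedly almost everywhere to the characteristic function of $\{y_d<-\frac12Qy'\cdot y'\}$. Their Fourier transforms thus converge as distributions. On $\zeta_d>0$ the limit is a smooth function of modulus
$$(2\pi)^{-1}\kappa(x)^{-1/2}\zeta_d^{-(d+1)/2}.$$
The $L^1$ norm on an open set is lower semicontinuous under such convergence. Changing variables, we get
$$\liminf_{L\to\infty}\int_{\mathcal T_v}|A_+|\ge c\theta,\qquad\mathcal T_v=\{L^{1/2}\zeta'+L\zeta_dv:\ \zeta'\in v^\perp,\ |\zeta'|<1,\ |\zeta_d-1|<\theta/4\}.$$

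For large $L$ these tubes lie in $B$. A given point belongs to $\mathcal T_v$ only for a set of $v$ of measure $O(L^{-(d-1)/2})$. Since $u$ is a density point of $\Omega$, the directions $v$ under consideration have measure at least $c\theta^{d-1}$. Integration in $v$ and Fatou's lemma give (c). $\square$

We now return to individual spectra. Fix an admissible $u_0$. By (5) and Proposition 1(c), some member of $\mathcal M$ has points $p,p'$ with
$$x_+(u_0)-(s'-s)\in\operatorname{int}K,\qquad q(z'-z)>0 .$$
The maps $x_\pm$ are continuous on the admissible directions. So there are bounded open neighborhoods $Y$ of $(s,z)$ and $Y'$ of $(s',z')$, and a set $\Omega_0$ of admissible directions of positive measure, such that
$$x_+(u)-(s'-s)\in\operatorname{int}K,\qquad q(z'-z)\ge c>0\tag{15}$$
for all $u\in\Omega_0$, $(s,z)\in Y$ and $(s',z')\in Y'$.

Say that a point $(s,\eta,z)$ lies *over* $Y$ if $(s,z)\in Y$. By minimality and compactness, in every $\Lambda\in\mathcal M$ the frequencies $\eta$ of the points over $Y$ meet every ball of some fixed radius. The same holds for $Y'$.

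Let $\mathcal U$ be a countable dense subset of $\Omega_0$. For each $u\in\mathcal U$, choose $\theta_k$ and $L_k$ with $\theta_kL_k\ge k$, and denote the corresponding $B$ and $N$ by $B_k$ and $N_k$. We can arrange that Proposition 3(c) holds, and that the integrals in (a), and in (b) with $R=k$, are at most $4^{-k}N_k$.

By (15), the weights defining $\gamma_0$ are bounded below on $Y\times Y'$. Invariance and the Borel–Cantelli lemma therefore show that almost every $\Lambda$ has the following property. For every $u\in\mathcal U$ and every $p\in\Lambda$ over $Y$,
$$\sum_{p'\in\Lambda\text{ over }Y',\ \ \eta'-\eta\in2B_k}\Delta(\bar p'-\bar p)=O(2^{-k}N_k).$$
Fix such a $\Lambda$, and two points $p_1,p_2\in\Lambda$ over $Y$ with $\eta_1\ne\eta_2$. These choices do not depend on $u$.

Let $u\in\mathcal U$, and put
$$F_k(\xi)=\sum_{j=1}^2\ \sum_{\substack{p'\in\Lambda\text{ over }Y'\\|\eta'-\xi|\le k/2}}\Delta(\bar p'-\bar p_j)+\sum_\pm\sup_{|w|\le k}|A_\pm(\xi+w)-e(-w\cdot x_\pm)A_\pm(\xi)| .$$
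Then $\int_{B_k}F_k=O(k^d2^{-k}N_k)$. By Proposition 3(c), for large $k$ there is $\xi_k\in B_k$ with
$$F_k(\xi_k)<|A_+(\xi_k)|/k .$$

Take $p'\in\Lambda$ over $Y'$ with $|\eta'-\xi_k|\le k/2$. Write $(t,\nu)=\bar p'-\bar p_j$ and $w=\nu-\xi_k$. For large $k$ we have $|w|\le k$, and (15) gives
$$\big|e(-w\cdot x_+)A_+(\xi_k)+e(-t\cdot\nu-w\cdot x_-)\chi_K(x_-+t)A_-(\xi_k)\big|<|A_+(\xi_k)|/k .$$
In particular $\chi_K(x_-+t)=1$. With $y(u)=x_+(u)-x_-(u)$, it follows that
$$\Big|e\big((s'-s_j)\cdot(\eta'-\eta_j)-(\eta'-\eta_j-\xi_k)\cdot y(u)\big)+\frac{A_-(\xi_k)}{A_+(\xi_k)}\Big|<\frac1k,\qquad j=1,2 .$$
The quotient does not depend on $j$. Eliminating it, we obtain
$$\big|\Psi(p')-e\big((\eta_2-\eta_1)\cdot y(u)\big)\big|<2/k,\tag{16}$$
where
$$\Psi(p')=e\big((s_2-s_1)\cdot\eta'+(\eta_2-\eta_1)\cdot s'+s_1\cdot\eta_1-s_2\cdot\eta_2\big).$$

The function $\Psi$ is a constant multiple of a character. So the members of $\mathcal M$ on whose points over $Y'$ the function $\Psi$ is constant form a closed invariant set. By (16), this set contains every limit of the translates $\Lambda-(0,\xi_k,0)$. By minimality it is all of $\mathcal M$.

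Thus $\Psi$ takes a single value on the points of $\Lambda$ over $Y'$. By (16) again, this value is $e((\eta_2-\eta_1)\cdot y(u))$. Since $\Psi$ does not depend on $u$, that expression is constant on $\mathcal U$, and by continuity on $\Omega_0$.

Put $\omega=\eta_2-\eta_1\ne0$. Then $\omega\cdot y(u)$ is constant on a subset of $\Omega_0$ of positive measure. Now $y$ is the gradient of $H(v)+H(-v)$, and it is homogeneous of degree zero. Let $u$ be a density point of this subset which belongs to it and is not parallel to $\omega$. Differentiating at $u$ gives
$$\big(H''(u)+H''(-u)\big)\omega=0 .$$

On the other hand, $x_+(u)$ is a normal point, so $K$ contains a ball of some radius $r>0$ touching $\partial K$ there. Comparing support functions, and using $H''(-u)\ge0$, we get
$$\omega\cdot\big(H''(u)+H''(-u)\big)\omega\ge r\big(|\omega|^2-(\omega\cdot u)^2\big)>0 .$$
This contradiction proves Theorem 1. $\square$
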